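# A product formula proof of Wilson's recursion for the symmetric function lift of torus link homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilson lifted the Hogancamp–Mellit recursion for torus link homology to series $L(v,w)$ built from Carlsson–Mellit operators. We give a short, self-contained proof. The weight of a path tuple is an ordered product of local factors, and the recursion removes the first factor. No property of the operators beyond linearity is used. We also derive the specialization to link homology from one substitution, without labelings or shuffles.

## 1. Introduction

Fix positive integers $M,N$. For a word $v$ in the letters $0,1,\bullet$, let $|v|$ be its number of 1's. Wilson [W] attaches a series $L(v,w)$ to each pair of words of lengths $M,N$ with $|v|=|w|$. We recall the definition in §2. His main result is the following.

**Theorem 1** ([W, Theorem 3]). *Whenever the two arguments have lengths $M,N$ and equally many 1's:*

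$$
\begin{aligned}
&(0)\quad L(\bullet^M,\bullet^N)=1,\\
&(1)\quad L(\bullet v,\bullet w)=L(v\bullet,w\bullet),\\
&(2)\quad L(0v,0w)=(1-q)^{-1}d_-L(v1,w1) &&\text{if } |v|=0,\\
&(3)\quad L(0v,0w)=t^{-|v|}d_-L(v1,w1)+qt^{-|v|}L(v0,w0) &&\text{if } |v|>0,\\
&(4)\quad L(1v,0w)=t^{-|v|}d_=L(v1,w\bullet),\\
&(5)\quad L(0v,1w)=L(v\bullet,w1),\\
&(6)\quad L(1v,1w)=d_+L(v\bullet,w\bullet).
\end{aligned}
$$

*In the remaining case, where exactly one argument begins with $\bullet$, we have $L=0$. These rules compute $L$ in finitely many steps.*

Define $p(v,w)$ by the same rules, with $d_-$ and $t^{-|v|}d_=$ replaced by $1$, and $d_+$ replaced by $t^{|v|}+a$. Hogancamp and Mellit [HM] proved that $p(0^M,0^N)$ is the graded rank of the Khovanov–Rozansky homology of the $(M,N)$ torus link. The form of their recursion with bullets is due to Gorsky, Mazin and Vazirani [GMV].

**Corollary 2** ([W, Corollary 1]). *Let $\psi$ be the algebra map on symmetric functions with $\psi(e_i)=1+a$ for $i\ge1$. If $|v|=|w|=\ell$, then $\psi\big(d_-^{\ell}L(v,w)\big)=p(v,w)$.*

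### Previous work

The only earlier proof of Theorem 1 that I know is Wilson's. It applies the shift of invariant sets from [GMV]. For each rule in turn, it examines the path near the origin and tracks the changes in area, diagonal inversions and an auxiliary Schröder path. Rule (2) has a separate argument by repeated shifting. The proof of Corollary 2 uses the labeling formula of Carlsson and Mellit [CM] together with Haglund's results on shuffles.

Kim and Oh [KO] have since proved Wilson's conjecture relating $L(0^M,0^N)$ to the elliptic Hall algebra, and [BHM] interprets this function geometrically. Those results are separate from the recursion and are not used here. Neither is the labeled formula for $L(0^M,0^N)$ that Wilson quotes from [CM].

### What is new

The statements are Wilson's. The contribution is a simpler proof.

- **One identity replaces the case-by-case tracking of statistics.** Lemma 3 factors the weight. Rules (1) and (3)–(6) then list the possible values of the first factor, and a single bijection proves them all.
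- **Rule (2) becomes rule (3) at $|v|=0$, plus a relabeling.** This also covers words with bullets. The argument for (2) in the June 2022 version of [W] treats only $(0^M,0^N)$. The other cases are needed already for $M=N=2$, where the recursion reaches $(0\bullet,0\bullet)$.
- **Corollary 2 follows directly from the definitions of the operators.** Both outside results in its original proof are eliminated.

Three ideas are borrowed. Invariant sets and their shift come from [GMV]. Reading off operators by sweeping a line across a path comes from Mellit [M1, §4]. The substitution in §4 appears, in another normalization, in [M2, §3.2]. Everything we need about them is proved below.

## 2. The definition of $L(v,w)$

Write $\mathbb N=\{0,1,2,\dots\}$. Let $[P]$ be $1$ if the statement $P$ holds and $0$ otherwise.

**Path tuples.** Put $k=\gcd(M,N)$ and $(m,n)=(M/k,N/k)$. A path tuple has one north-east lattice path in each of $k$ planes, numbered $0,\dots,k-1$. Each path is invariant under translation by $(m,n)$ and stays weakly above the line $my=nx$. The cell of plane $i$ with lower right corner $(x,y)$ is numbered $i+My-Nx$. This identifies the cells, modulo $(m,n)$, with $\mathbb Z$.

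The cell above $c$ is $c+M$, and the cell to its left is $c+N$. Regions below paths are characterized by being closed under moving down and right. Staying above the line means that all negative cells are below the paths. Hence, by recording the nonnegative cells below the paths, we identify path tuples with the finite sets $G\subset\mathbb N$ such that, for all $c\in\mathbb N$,

$$c+M\in G\ \text{ or }\ c+N\in G\quad\Longrightarrow\quad c\in G. \tag{$\star$}$$

We call these *gap sets*. They are the complements of the invariant sets of [GMV, W]. The nonnegative cells with a north step on their left edge form the set

$$C=\{c\in G: c+N\notin G\}.$$

**Boundary.** For $s\in\mathbb N$ put

$$
\alpha_s=\begin{cases}\bullet& s\notin G,\\ 1& s\in G,\ s+N\notin G,\\ 0& s\in G,\ s+N\in G,\end{cases}
\qquad
\beta_s=\begin{cases}\bullet& s\notin G,\\ 1& s\in G,\ s+M\notin G,\\ 0& s\in G,\ s+M\in G.\end{cases}
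$$

The *boundary* of $G$ is $(\alpha_0\cdots\alpha_{M-1},\ \beta_0\cdots\beta_{N-1})$. It carries the same information as $G\cap[0,M+N)$.

**Operators.** Let $K=\mathbb Q(t,a)$. Until §4, we only need that $V_0,V_1,\dots$ are $K$-vector spaces, that $1$ is a vector in $V_0$, and that

$$d_+:V_\ell\to V_{\ell+1},\qquad d_-:V_{\ell+1}\to V_\ell,\qquad d_=:V_{\ell+1}\to V_{\ell+1}$$

are linear maps for $\ell\ge0$.

**Weight.** Wilson's statistics are

$$
\begin{aligned}
\operatorname{area}(G)&=\#\{c\in G: c\ge M+N\},\\
\operatorname{pdinv}(G)&=\#\{(c,d)\in C\times G: d\ge M,\ c<d<c+M\}.
\end{aligned}
$$

Write $C=\{c_1<\dots<c_r\}$, and let $h$ be the number of $c_i$ less than $M$. The *partial Schröder path* $S$ runs from $(0,h)$ to $(r,r)$ with steps $(1,0)$, $(0,1)$, $(1,1)$. It is specified as follows. The unit square in column $i$ and row $j$ is below $S$, is cut by a diagonal step, or is above $S$, according as $c_j-M$ is less than, equal to, or greater than $c_i$.

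Write the steps of $S$ from left to right, and replace $(1,0),(0,1),(1,1)$ by $d_+,d_-,d_=$ respectively. Applying this product of operators to $1$ gives $\chi(G)\in V_h$. Finally, set

$$
\operatorname{wt}(G)=q^{\operatorname{area}(G)}t^{-\operatorname{pdinv}(G)}\chi(G),
\qquad
L(v,w)=\sum_{G\text{ with boundary }(v,w)}\operatorname{wt}(G).
$$

By $(\star)$, every element of $G$ is less than $M+N+M\operatorname{area}(G)$. So the sum is a well-defined element of $V_{|v|}[[q]]$.

Two conventions here follow Wilson's example and proof. A letter $0$ in $v$ excludes only a north step, and a letter $0$ in $w$ excludes only an east step. Also, only north steps at nonnegative cells enter $S$.

## 3. Proof of Theorem 1

### The product formula

For a gap set $G$ and $s\in\mathbb N$, let $D_s$ be the operator of the step $\big([s\in C],[s+M\in C]\big)$, where the step $(0,0)$ gives the identity. Put

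$$
\lambda_s=\#\{c\in C: s<c<s+M\},\qquad
A_s=q^{[s+M+N\in G]}\;t^{-[s+M\in G]\lambda_s}\;D_s .
$$

By $(\star)$, $A_s$ is the identity unless $s\in G$.

**Lemma 3.** $\operatorname{wt}(G)=A_0A_1A_2\cdots(1)$.

*Proof.* The powers of $q$ and $t$ agree: put $c=s+M+N$ in the definition of area, and $d=s+M$ in that of pdinv.

Now start at $(0,h)$, and at each time $s=0,1,2,\dots$ take the step $\big([s\in C],[s+M\in C]\big)$. This walk crosses column $i$ at time $c_i$ and row $j$ at time $c_j-M$. (The first $h$ rows, for which this time is negative, are already crossed at the start.) A square is below the walk, cut by it, or above it according as its row is crossed before, together with, or after its column. So the walk is $S$. ∎

### Removing the first factor

Let $G'=\{c\in\mathbb N:c+1\in G\}$. This is a gap set, and its $\alpha_s,\beta_s,A_s$ are the $\alpha_{s+1},\beta_{s+1},A_{s+1}$ of $G$. So if $G$ has boundary $(\alpha_0v,\beta_0w)$, then $G'$ has boundary $(v\alpha_M,w\beta_N)$, and Lemma 3 gives

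$$\operatorname{wt}(G)=A_0\operatorname{wt}(G'). \tag{$\dagger$}$$

Put $\ell=|v|$, so that $\lambda_0=\ell$. Condition $(\star)$ allows at most six patterns on the cells $0,M,N,M+N$. The definitions give:

| Which of $0,M,N,M+N$ lie in $G$ | $(\alpha_0,\beta_0)$ | $(\alpha_M,\beta_N)$ | $A_0$ |
|---|---|---|---|
| none | $(\bullet,\bullet)$ | $(\bullet,\bullet)$ | $1$ |
| $0$ | $(1,1)$ | $(\bullet,\bullet)$ | $d_+$ |
| $0,N$ | $(0,1)$ | $(\bullet,1)$ | $1$ |
| $0,M$ | $(1,0)$ | $(1,\bullet)$ | $t^{-\ell}d_=$ |
| $0,M,N$ | $(0,0)$ | $(1,1)$ | $t^{-\ell}d_-$ |
| all | $(0,0)$ | $(0,0)$ | $qt^{-\ell}$ |

Fix $v$, $w$ and a row. Every gap set $H$ with boundary $(v\alpha_M,w\beta_N)$ equals $G'$ for exactly one $G$ in that row. Indeed, $G$ must be $H+1$ for the first row and $\{0\}\cup(H+1)$ for the others. The last letters of the boundary of $H$ say that this $G$ has the listed pattern. It satisfies $(\star)$ for $c\ge1$ because $H$ does, and for $c=0$ because of the pattern.

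Summing $(\dagger)$ over each of the first four rows therefore gives (1), (6), (5) and (4). Summing over the last two rows together gives (3), **even when $|v|=0$**.

Rule (0) holds because only $G=\varnothing$ has boundary $(\bullet^M,\bullet^N)$. The table also shows that no boundary has exactly one word beginning with $\bullet$.

### Rule (2)

Let $|v|=|w|=0$. Since (3) holds in this case too, it suffices to show that

$$L(0v,0w)=L(v0,w0).$$

If no gap set has boundary $(0v,0w)$, then none has boundary $(v0,w0)$, by the bijection for the last row. Both sides are then $0$.

Otherwise, the boundary $(0v,0w)$ prescribes a subset of $[0,M+N)$ containing $0$. Extend it to a set $R\subseteq\mathbb N$ of period $M+N$. Since the words contain no 1's,

$$
\begin{aligned}
s\in R&\iff s+N\in R &&(0\le s<M),\\
s\in R&\iff s-M\in R\iff s+N\in R &&(M\le s<M+N).
\end{aligned}
$$

So $R$ has period $N$, and hence also period $M$. A gap set with boundary $(0v,0w)$ lies in $R$, as one sees by reducing its elements modulo $M$. Thus, with the factors in increasing order of $s$,

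$$L(0v,0w)=\sum_G\Big(\prod_{s\in G}A_s\Big)(1).$$

Here $G$ runs over the finite subsets of $R$ that contain $R\setminus(R+M+N)$ and satisfy $(\star)$ for $c\in R$. This expression depends only on the ordered set $R$ and its two maps $+M$ and $+N$.

The set $R'=\{c\in\mathbb N:c+1\in R\}$ also has periods $M$ and $N$, and its boundary is $(v0,w0)$. So the same expression for $R'$ gives $L(v0,w0)$. The map

$$s\longmapsto \min\{c\in R:c>s\}-1$$

is an increasing bijection $R\to R'$, and by periodicity it commutes with $+M$ and $+N$. The two sums are therefore equal.

### Termination

Count $2$ for each letter $0$ and $1$ for each letter $1$. Every term on the right of a rule has a smaller total than the left side, except for (1) and the last term of (3). These two rotate both words.

Such rotations cannot continue forever. If there is a 1, it eventually reaches the front, where neither (1) nor (3) applies. If there is no 1, only (1) rotates, and either a 0 reaches the front or we are in case (0). This completes the proof of Theorem 1. ∎

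## 4. Proof of Corollary 2

Let $\Lambda$ be the ring of symmetric functions over $K$, with power sums $p_j$, and let $V_\ell=\Lambda[y_1,\dots,y_\ell]$. Write $f[X\pm(t-1)y]$ for the result of substituting $p_j\mapsto p_j\pm(t^j-1)y^j$ in $f$. On $V_\ell$, the operators of [CM, W] are

$$
\begin{aligned}
d_+f&=T_1\cdots T_\ell\, f[X+(t-1)y_{\ell+1}],
\qquad T_if=\frac{(t-1)y_if+(y_{i+1}-ty_i)s_if}{y_{i+1}-y_i},\\
d_-f&=-\langle y_\ell^{-1}\rangle\ f[X-(t-1)y_\ell]\sum_{i\ge0}(-y_\ell)^{-i}e_i,\\
d_=f&=\frac{d_-d_+f-d_+d_-f}{t-1}.
\end{aligned}
$$

Here $s_i$ swaps $y_i$ and $y_{i+1}$, and $\langle y^{-1}\rangle$ extracts the coefficient of $y^{-1}$.

Following [M2], define a $K$-algebra map $\operatorname{ev}_\ell:V_\ell\to K$ by

$$y_i\mapsto -t^{i-1},\qquad p_j\mapsto a^j-(-t^\ell)^j .$$

It sends $\sum_i(-z)^ie_i=\exp\big(-\sum_jp_jz^j/j\big)$ to $(1-az)/(1+t^\ell z)$. In particular, $\operatorname{ev}_0=\psi$.

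**Lemma 4.** *For $\ell\ge0$,*

$$
\operatorname{ev}_{\ell+1}d_+=\operatorname{ev}_\ell,\qquad
\operatorname{ev}_\ell d_-=(t^\ell+a)\operatorname{ev}_{\ell+1},\qquad
\operatorname{ev}_{\ell+1}d_= \;=\; t^\ell\operatorname{ev}_{\ell+1}.
$$

*Proof.* Put $y=y_{\ell+1}$ and $b=-t^\ell=\operatorname{ev}_{\ell+1}(y)$. Then

$$\operatorname{ev}_\ell(p_j)=\operatorname{ev}_{\ell+1}(p_j)+(t^j-1)b^j. \tag{$\ddagger$}$$

Since $\operatorname{ev}_{\ell+1}$ kills $y_{i+1}-ty_i$, we have $\operatorname{ev}_{\ell+1}T_i=\operatorname{ev}_{\ell+1}$. Together with $(\ddagger)$, this gives the first identity.

For $f\in V_{\ell+1}$, apply $\operatorname{ev}_\ell$ to the coefficients of $f[X-(t-1)y]\in V_\ell[y]$ to obtain a polynomial $P(y)$. By $(\ddagger)$, $P(b)=\operatorname{ev}_{\ell+1}f$. The second identity follows from

$$
\operatorname{ev}_\ell d_-f
=-\langle y^{-1}\rangle P(y)\frac{1-a/y}{1-b/y}
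=(a-b)\,\langle y^{-1}\rangle P(y)\sum_{i\ge0}b^iy^{-i-1}
=(a-b)P(b).
$$

The third follows from the first two, since $\big((t^{\ell+1}+a)-(t^\ell+a)\big)/(t-1)=t^\ell$. ∎

Put $\Psi_\ell=\psi\, d_-^\ell:V_\ell\to K$. Lemma 4 gives $\Psi_\ell=\prod_{i=0}^{\ell-1}(t^i+a)\cdot\operatorname{ev}_\ell$, and hence

$$
\Psi_\ell\, d_-=\Psi_{\ell+1},\qquad
\Psi_{\ell+1}\,(t^{-\ell}d_=)=\Psi_{\ell+1},\qquad
\Psi_{\ell+1}\,d_+=(t^\ell+a)\Psi_\ell .
$$

Apply these maps to the rules of Theorem 1, coefficientwise in $q$. We find that $\Psi_{|v|}L(v,w)$ satisfies the rules defining $p(v,w)$. Those rules terminate, so the two are equal. ∎

## 5. An example

Take Wilson's example $(M,N)=(6,4)$ and $(v,w)=(000110,0110)$. The gap sets are $G=\{0,1,\dots,6,9\}$ and $G\cup\{10\}$. For $G$ we have $C=\{3,4,6,9\}$, and the factors other than the identity are

$$A_0=t^{-2}d_-,\qquad A_3=t^{-2}d_=,\qquad A_4=A_6=A_9=d_+ .$$

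For $G\cup\{10\}$ we have $C=\{3,4,9,10\}$, and they are

$$A_0=qt^{-2},\qquad A_3=A_4=t^{-1}d_=,\qquad A_9=A_{10}=d_+ .$$

Therefore

$$L(v,w)=t^{-4}d_-d_=d_+^3(1)+qt^{-4}d_=^2d_+^2(1)=-t^{-2}y_1e_1+qt^{-3}y_1y_2,$$

as in [W]. Applying $\Psi_2$ gives $p(v,w)=t^{-2}(1+a)(t+a)(t^2+a+q)$.
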